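\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\theoremstyle{remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathbb A}
\newcommand{\V}{\mathbf V}
\newcommand{\BB}{\mathbf B}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\std}{\mathsf{std}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\sh}{\mathsf{sh}}
\DeclareMathOperator{\tr}{tr}

\title[Shifted tableau crystals are crystal bases]{Shifted tableau crystals are crystal bases for the quantum queer superalgebra}
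\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shifted tableau crystals of Gillespie, Levinson and Purbhoo were defined combinatorially, and they differ from the known crystals of the quantum queer superalgebra $U_q(\mathfrak q_n)$. We prove that they are nevertheless crystal bases for this algebra, with respect to a different lattice. We define four Kashiwara operators for each simple root, two from the even Chevalley generators and two from the odd ones. Every irreducible polynomial module has a crystal basis for these operators, unique up to a scalar, and its graph is the shifted tableau crystal. The new crystal bases are Howe dual to the known ones. It follows that Rodrigues' action of the cactus group on shifted tableau crystals is an external action, coming from a coboundary structure on queer crystals. We also show that shifted tableau crystals have no associative tensor product of the usual kind.
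\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorics of Young tableaux is explained by crystal bases \cite{Ka}. A suitable lattice in a $U_q(\mathfrak{gl}_n)$-module has, at $q=0$, a basis indexed by tableaux and permuted by renormalized Chevalley generators. Shifted tableaux are attached to the queer Lie superalgebra $\mathfrak q_n$ \cite{Se}, which was quantized by Olshanski \cite{Ol}. Grantcharov, Jung, Kang, Kashiwara and Kim \cite{G1,G2} constructed crystal bases for its polynomial modules. The resulting \emph{queer crystals} have Schur $P$-functions as characters. They have models on shifted tableaux \cite{AO,Hi}, and an enlargement whose characters are Schur $Q$-functions \cite{MT}.

A second structure came from geometry. While studying Schubert curves in the orthogonal Grassmannian \cite{GLP2}, Gillespie, Levinson and Purbhoo \cite{GLP} found operators $E_i,F_i,E_i',F_i'$ on shifted tableaux that commute with \textit{jeu de taquin}. The \emph{shifted tableau crystals} $\B(\nu,n)$ so obtained have Schur $Q$-functions as characters, and Littlewood--Richardson--Stembridge tableaux as highest weight elements. They have a local characterization \cite{GL}, and Rodrigues \cite{Ro} proved that the partial Sch\"utzenberger involutions define an action of the cactus group on them. They are not queer crystals, and no quantum group was known to produce them. For this reason they have been called only ``crystal-like''. Rodrigues also points out that neither a tensor product nor an external cactus group action is known for them.

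We show that shifted tableau crystals are crystal bases for $U_q(\mathfrak q_n)$. In Section \ref{sec3} we define operators $\tilde E_i,\tilde F_i,\tilde E_i',\tilde F_i'$ on every polynomial module. Each is a Chevalley generator, averaged over conjugation by a product of two odd Cartan generators and multiplied by an explicit power of $q$. The even generators give the unprimed operators and the odd generators give the primed ones. Our main result, Theorem \ref{main}, states that \emph{the irreducible module of highest weight $\nu$ has a crystal basis for these operators, unique up to a scalar, whose graph is $\B(\nu,n)$.} As in \cite{G1}, a vertex is a subspace of the reduced lattice rather than a line.

The lattice comes from Howe duality. A tensor product of $n$ symmetric powers of the vector representation of $U_q(\mathfrak q_m)$ is a weight space for $U_q(\mathfrak q_n)$ \cite{CW,BDK}. For general linear algebras, such a duality gives two commuting crystals of the same kind \cite{vL,Hal}. We prove in Theorem \ref{howe} that the queer case is asymmetric: a lattice that gives queer crystals on one side gives shifted tableau crystals on the other. The existence theorem of \cite{G1} and Haiman's results \cite{Ha1,Ha2} reduce this statement to rank two. The main new work is in rank two, where a trace identity determines the orders in $q$ of the operators.

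We then address Rodrigues' questions. Proposition \ref{nogo} shows that there is no associative tensor product of shifted tableau crystals with the expected formal properties. The external action exists on the dual side. By Theorem \ref{cob}, queer crystals form a coboundary category in the sense of \cite{HK}, and the resulting action on tensor products of one-row crystals is Rodrigues' action. This parallels a theorem of Halacheva \cite{Hal} in type $A$.

The paper is organized as follows. Section \ref{sec2} states the known results that we use. Section \ref{sec3} defines the new crystal bases and states the main theorem. The lattice is constructed in Section \ref{sec4}, the rank two case is treated in Section \ref{sec5}, and the main theorem is proved in Section \ref{sec6}. Section \ref{sec7} concerns tensor products and the cactus group.

\section{Background}\label{sec2}

All tableaux are shifted, and $\lambda,\nu$ denote strict partitions. A composition $\mu=(\mu_1,\dots,\mu_n)$ of $N$, with zero parts allowed, cuts $\{1,\dots,N\}$ into consecutive intervals, called its \emph{blocks}. For a standard tableau $Q$ and an interval $I$, we write $Q|_I$ for the skew subtableau with entries in $I$. Its rectification is renumbered from $1$.

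\subsection{Shifted tableau crystals}
The vertices of $\B(\nu,n)$ are the semistandard tableaux of shape $\nu$ in the alphabet $1'<1<\dots<n'<n$, in canonical form. We use the following facts from \cite{GLP,Ha2}; they are collected in \cite[Sections 2 and 3]{Ro}.

\begin{enumerate}
\item[(S1)] The map $T\mapsto(\wt(T),\std(T))$ is a bijection from $\B(\nu,n)$ onto the set of pairs $(\mu,Q)$ such that $Q$ is standard of shape $\nu$ and each block of $Q$ rectifies to a single row.
\item[(S2)] Tableaux of the same straight shape are dual equivalent. A tableau is determined by its dual equivalence class and its rectification. The operators of index $i$ change only the subtableau on the letters $i',i,(i+1)',i+1$. They preserve its dual equivalence class and commute with its rectification.
\item[(S3)] Let $n=2$ and $\nu=(a,b)$. If $b=0$, there is one tableau of each weight $(k,a-k)$, and $F_1=F_1'$ lowers $k$ by one. If $b\ge1$, the second row is $2^b$, and the first row is $1^k2^{a-k}$ with $b<k\le a$, or $1^k\,2'\,2^{a-k-1}$ with $b\le k<a$. Call these tableaux $T_k^+$ and $T_k^-$. The edges are
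\[
F_1T_k^{\pm}=T_{k-1}^{\pm},\qquad F_1'T_k^+=T_{k-1}^-,
\]
whenever both sides exist. We have $\std(T_k^-)=\std(T_{k+1}^+)$, and there are no other coincidences of standardizations.
\item[(S4)] The only vertex of $\B(\nu,n)$ on which all raising operators are undefined is the Yamanouchi tableau $Y_\nu$. It is the only vertex of weight $\nu$.
\end{enumerate}

\subsection{The quantum queer superalgebra}
Let $\FF=\mathbb C((q))$ and $\AAA=\mathbb C[[q]]$, and put
\[
\xi=q-q^{-1},\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \{k\}=\frac{q^{2k}-q^{-2k}}{q^2-q^{-2}}.
\]
Let $U_n=U_q(\mathfrak q_n)$, in the presentation of \cite{G1}. It has even generators $e_i,f_i,K_j^{\pm1}$ and odd generators $\bar e_i,\bar f_i,\bar K_j$, where $K_j$ and $\bar K_j$ are denoted by $q^{k_j}$ and $k_{\bar\jmath}$ in \cite{G1}. The even generators satisfy the relations of $U_q(\mathfrak{gl}_n)$. The $\bar K_j$ anticommute and preserve weights, and $\bar K_j^2=\{\mu_j\}$ on vectors of weight $\mu$. The other relations that we need are
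\begin{align}
\bar K_ie_i-qe_i\bar K_i&=\bar e_iK_i^{-1},& q\bar K_{i+1}e_i-e_i\bar K_{i+1}&=-K_{i+1}^{-1}\bar e_i,\label{rele}\\
\bar K_if_i-qf_i\bar K_i&=-\bar f_iK_i,& q\bar K_{i+1}f_i-f_i\bar K_{i+1}&=K_{i+1}\bar f_i,\label{relf}\\
e_i\bar f_i-\bar f_ie_i&=\bar K_iK_{i+1}^{-1}-\bar K_{i+1}K_i^{-1}.\label{relef}
\end{align}
The coproduct satisfies $\Delta e_i=e_i\otimes K_i^{-1}K_{i+1}+1\otimes e_i$, $\Delta f_i=f_i\otimes1+K_iK_{i+1}^{-1}\otimes f_i$ and $\Delta\bar K_1=\bar K_1\otimes K_1+K_1^{-1}\otimes\bar K_1$.

Let $\V_n$ be the vector representation, of dimension $(n|n)$. A module is \emph{polynomial} if it is a finite direct sum of graded submodules of tensor powers of $\V_n$ and of their parity shifts. Polynomial modules are completely reducible \cite{GJKK}. Up to parity, the irreducible ones are the modules $V(\nu)$ with $\ell(\nu)\le n$. The highest weight space of $V(\nu)$ is a simple graded module over the algebra generated by the $\bar K_j$, and the character of $V(\nu)$ is $2^{\lceil\ell(\nu)/2\rceil}P_\nu$.

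The \emph{Hecke--Clifford algebra} $\HH_N$ has even generators $g_1,\dots,g_{N-1}$ and odd generators $c_1,\dots,c_N$. The $g_j$ generate the Hecke algebra $H_N$, with $(g_j-q)(g_j+q^{-1})=0$. The $c_j$ anticommute and square to $1$. Finally $g_jc_j=c_{j+1}g_j$, and $g_j$ commutes with $c_p$ for $p\ne j,j+1$. It follows that
\begin{equation}\label{gc}
g_jc_{j+1}=c_jg_j-\xi(c_j-c_{j+1}).
\end{equation}
For an interval $I$, let $\HH_I$ be the subalgebra on the positions in $I$.

The algebra $H_N$ acts on the right on $(\FF^n)^{\otimes N}$. On two adjacent factors, for $r<s$, the generator acts by
\[
v_rv_r\mapsto qv_rv_r,\qquad v_sv_r\mapsto v_rv_s,\qquad v_rv_s\mapsto v_sv_r+\xi v_rv_s.
\]
Olshanski's right action of $\HH_N$ is given by the identification
\[
\V_n^{\otimes N}=(\FF^n)^{\otimes N}\otimes_{H_N}\HH_N .
\]
The standard basis consists of the vectors $v_u\otimes c_{p_1}\cdots c_{p_r}$, where $u$ is a word and $p_1<\dots<p_r$ are the positions of the odd factors. The even generators of $U_n$ act on $(\FF^n)^{\otimes N}$, and
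\begin{equation}\label{K1}
\bar K_1(v_u\otimes h)=\sum_{p:\,u_p=1}q^{\#\{r>p\,:\,u_r=1\}-\#\{r<p\,:\,u_r=1\}}\,v_u\otimes c_ph .
\end{equation}
We use Olshanski's duality \cite{Ol}; see also \cite{DW}. The algebra $\HH_N$ is semisimple, and $U_n$ maps onto its commutant. Its minimal even central idempotents $z_\lambda$ are indexed by the strict partitions of $N$. For every $n$, the element $z_\lambda$ acts as the projection onto the isotypic component of highest weight $\lambda$.

\subsection{Queer crystals}
Let $\Lambda\subset\V_m^{\otimes N}$ be the $\AAA$-span of the standard basis, and let $\BB=\{1,\dots,m\}$. Then $\Lambda/q\Lambda=\bigoplus_{u\in\BB^{\otimes N}}l_u$, where $l_u$ is spanned by the $2^N$ basis vectors with word $u$. The following holds by \cite{G1}.

\begin{enumerate}
\item[(Q1)] The Kashiwara operators of \cite{G1} commute with $U_m$-endomorphisms and preserve $\Lambda$. Modulo $q$, each of them either kills $l_u$ or maps it isomorphically onto some $l_{u'}$. Each component of the resulting graph is isomorphic to a queer crystal $B(\lambda)$, which is connected and has exactly one vertex of weight $\lambda$. If $u$ lies in such a component, we put $\sh(u)=\lambda$.
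\item[(Q2)] Write $u\sim u'$ if an isomorphism of components sends $u$ to $u'$. By the tensor product rule, $w\sim w'$ implies $ywz\sim yw'z$.
\item[(Q3)] The isotypic projection $z_\lambda$ preserves $\Lambda$. Modulo $q$, it is the projection onto the sum of the $l_u$ with $\sh(u)=\lambda$. This follows by induction on $N$ from the decomposition of $\V_m\otimes V(\lambda)$, with its lattice, in \cite[Theorem 4.6]{G1}.
\end{enumerate}

Let $Q(u)$ be the standard tableau formed by the shapes of the prefixes of $u$, and let $u_I$ be the factor of $u$ in the positions $I$.

\begin{enumerate}
\item[(Q4)] The map $u\mapsto Q(u)$ identifies the components of $\BB^{\otimes N}$ with the standard tableaux of size $N$ with at most $m$ rows. For every interval $I$, we have $Q(u_I)=\rect(Q(u)|_I)$.
\end{enumerate}
Indeed, the components are the fibres of the recording tableau of mixed insertion \cite{Hi,G2}, and this tableau is the rectification of the inverse word \cite{Ha1}. Thus the shapes $\sh(u_I)$ form a \textit{jeu de taquin} growth diagram. The growth rule is symmetric, so (Q4) does not depend on the order in which tensor factors are read.

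\section{Shifted crystal bases}\label{sec3}

Let $W$ be a polynomial $U_n$-module. On the weight space $W_\mu$ put
\[
C_j=\bar K_j/\sqrt{\{\mu_j\}}\quad\text{if }\mu_j>0,\qquad C_j=0\quad\text{if }\mu_j=0,
\]
where the square root has leading term $q^{1-\mu_j}$. Let $\C$ be the $\AAA$-algebra generated by the $C_j$. For $1\le i<n$, and for $x$ one of $e_i,f_i,\bar e_i,\bar f_i$, define
\[
\Sigma_i=C_iC_{i+1},\qquad x^\natural=x-\Sigma_i\,x\,\Sigma_i .
\]
Where $\Sigma_i$ is nonzero its square is $-1$, so there $x^\natural$ is twice the part of $x$ that commutes with $\Sigma_i$.

The generators $e_i,f_i,K_i^{\pm1},K_{i+1}^{\pm1},\bar K_i,\bar K_{i+1}$ make $W$ a polynomial $U_2$-module (see Proposition \ref{model}). Decompose it into isotypic components.

\begin{defin}\label{ops}
On vectors of weight $\mu$ in the $U_2$-isotypic component of highest weight $(a,b)$, put
\begin{align*}
\tilde E_i&=q^{\mu_{i+1}-1-b}\,e_i^\natural,& \tilde F_i&=q^{\mu_i-1-b}\,f_i^\natural,\\
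\tilde E_i'&=q^{\mu_{i+1}-1}\,\bar e_i^{\,\natural},& \tilde F_i'&=q^{\mu_i-1}\,\bar f_i^{\,\natural}.
\end{align*}
We call these the \emph{shifted Kashiwara operators}.
\end{defin}

These operators commute with module homomorphisms. The next definition is modelled on \cite{G1}.

\begin{defin}\label{basis}
A \emph{shifted crystal basis} of $W$ is an $\AAA$-lattice $L$ with a decomposition $L/qL=\bigoplus_{t\in B}l_t$ such that:
\begin{enumerate}
\item $L$ is graded by weight and parity, and is stable under $\C$ and the shifted Kashiwara operators;
\item each $l_t$ is a nonzero graded $\C$-submodule of a weight space;
\item for each shifted Kashiwara operator $X$, the space $\C Xl_t$ is zero or equals some $l_{t'}$, and we write $Xt=\emptyset$ or $Xt=t'$ accordingly;
\item $\tilde F_it=t'$ if and only if $\tilde E_it'=t$, and likewise for the primed operators.
\end{enumerate}
\end{defin}

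\begin{teo}\label{main}
Let $\nu$ be a strict partition with at most $n$ parts. The $U_q(\mathfrak q_n)$-module $V(\nu)$ has a shifted crystal basis, and it is unique up to multiplication by a power of $q$. There is a weight-preserving bijection from its set of vertices to $\B(\nu,n)$ that takes $\tilde E_i,\tilde F_i,\tilde E_i',\tilde F_i'$ to $E_i,F_i,E_i',F_i'$.
\end{teo}

Taking direct sums, every polynomial module has a shifted crystal basis. Every shifted tableau crystal of skew shape also arises, since it is a disjoint union of crystals of straight shape \cite{GLP}.

\begin{ex}
Let $n=2$. The module $V(2)$ has weight spaces of dimensions $2,4,2$. Its queer crystal has four vertices. Its shifted crystal basis has three, which are the reductions of the three weight spaces. In $V(2,1)$, the generator $f_1$ is an isomorphism between the two weight spaces, but it anticommutes with $\Sigma_1$, as we shall see in Section \ref{sec5}. Hence $\tilde F_1=0$, and the only edge is primed, as in $\B((2,1),2)$.
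\end{ex}

\section{A lattice from the Hecke--Clifford algebra}\label{sec4}

We describe polynomial modules through $\HH_N$-modules, and then choose an $\HH_N$-module with a suitable lattice.

\subsection{Weight spaces}
Let $x_j=\sum_wq^{\ell(w)}g_w/\sum_wq^{2\ell(w)}\in H_j$. This is the idempotent with $g_px_j=x_jg_p=qx_j$ for all $p$. Put
\[
\kappa=\sum_{p=1}^jq^{2p-j-1}c_p,\qquad\check\kappa=\sum_{p=1}^jq^{j+1-2p}c_p .
\]

\begin{lema}\label{kappa}
For $x=x_j$ we have $\kappa^2=\{j\}$, $\ \kappa x=x\kappa x=x\check\kappa$ and $x\HH_jx=\FF x+\FF\kappa x$.
\end{lema}

\begin{proof}
The first identity is clear. From \eqref{gc} we get
\[
(g_p-q)(c_p+q^2c_{p+1})=(q^2c_p+c_{p+1})(g_p-q).
\]
Hence $\kappa x=x\kappa x$ and $x\check\kappa=x\check\kappa x$. The relation $g_pc_p=c_{p+1}g_p$ gives $xc_px=xc_{p+1}x$, so $x\kappa x=x\check\kappa x$. Finally, $x\HH_jx$ is the endomorphism algebra of $x\HH_j\cong\V_1^{\otimes j}$. By duality it is spanned by $1$ and $\bar K_1$, and we apply \eqref{K1}.
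\end{proof}

For a composition $\mu$, let $x_\mu$ be the product of the idempotents of its blocks. Let $\kappa_i$ be the element $\kappa$ of its $i$-th block. For a graded left $\HH_N$-module $M$, put
\[
W_n(M)=\V_n^{\otimes N}\otimes_{\HH_N}M .
\]
By duality, this functor takes simple modules to irreducible modules or to zero, and every irreducible polynomial module is obtained for some $N$. The following description is known in other normalizations \cite{DW,BDK}. We derive it in ours.

\begin{prop}\label{model}
The weight space of weight $\mu$ in $W_n(M)$ is $x_\mu M$. On it, $\bar K_i=\kappa_i$ and
\[
e_i=[\mu_{i+1}]\,x_{\mu+\alpha_i},\quad \bar e_i=[\mu_{i+1}]\,x_{\mu+\alpha_i}c,\quad f_i=[\mu_i]\,x_{\mu-\alpha_i},\quad\bar f_i=[\mu_i]\,x_{\mu-\alpha_i}c .
\]
Here $\alpha_i$ is the simple root, and $c$ is the Clifford generator at the position that changes block.
\end{prop}

\begin{proof}
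Let $v_\mu$ be the tensor of the weakly increasing word of weight $\mu$. Then $v_\mu H_N\cong x_\mu H_N$ is a weight space of $(\FF^n)^{\otimes N}$. So $y\mapsto v_\mu\otimes y$ identifies $x_\mu M$ with the weight space of $W_n(M)$. Put $(k,l)=(\mu_i,\mu_{i+1})$. The term of $e_iv_\mu$ in which the $(j+1)$-th letter $i+1$ is changed equals $q^{l-1-j}v_{\mu+\alpha_i}$ times $j$ inverse generators from the $(i+1)$-th block of $\mu$. These act on $y$ by $q^{-j}$, and $\sum_jq^{l-1-2j}=[l]$. This proves the formula for $e_i$, and the formula for $f_i$ is similar. By \eqref{K1} and Lemma \ref{kappa}, $\bar K_1=\kappa_1$.

Suppose $l\ge1$, and put $\mu'=\mu+\alpha_i$. Let $\varepsilon,\bar\varepsilon$ be the maps $x_{\mu'}$ and $x_{\mu'}c$ from $x_\mu M$ to $x_{\mu'}M$. Let $\varphi,\bar\varphi$ be the maps $x_\mu$ and $x_\mu c$ in the other direction. Splitting off the term of $c$ from $\kappa$ or $\check\kappa$, and using Lemma \ref{kappa}, we get
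\begin{equation}\label{four}
\begin{aligned}
\kappa_i\varepsilon&=q\varepsilon\kappa_i+q^{-k}\bar\varepsilon,&\qquad\varepsilon\kappa_{i+1}&=q\kappa_{i+1}\varepsilon+q^{1-l}\bar\varepsilon,\\
\varphi\kappa_i&=q^{-1}\kappa_i\varphi+q^{k}\bar\varphi,&\kappa_{i+1}\varphi&=q^{-1}\varphi\kappa_{i+1}+q^{l-1}\bar\varphi .
\end{aligned}
\end{equation}
Thus the asserted operators satisfy \eqref{rele} and \eqref{relf}.

Assume inductively that $\bar K_i=\kappa_i$. The formulas for $\bar e_i$ and $\bar f_i$ follow. The difference $D=\bar K_{i+1}-\kappa_{i+1}$ then satisfies $e_iD=qDe_i$ and $f_iD=qDf_i$. Commuting $D$ with $[e_i,f_i]$ shows that $D=0$ on weights with $k\ne l$. So the image of $D$ is killed by $e_i$ and $f_i$. It is stable under $\bar K_i$, which anticommutes with $D$, and so it is also killed by $\bar f_i$. By \eqref{relef}, the anticommuting operators $\bar K_i$ and $\bar K_{i+1}$ agree on this image, which forces $k=l=0$. On such weights \eqref{relef} gives $\bar K_{i+1}=\bar K_i=0$. Hence $D=0$.
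\end{proof}

In particular, let $I$ be the union of the blocks $i$ and $i+1$. The generators of index $i$ act through $\HH_I$ by the formulas for $n=2$. The isotypic components in Definition \ref{ops} are cut out by the central idempotents of $\HH_I$.

\subsection{The lattice}
From now on $M=\V_m^{\otimes N}$ with $m\ge2$. Give $M$ the Hermitian form in which the standard basis is orthonormal; conjugation acts on the coefficients of a Laurent series and fixes $q$. This form is positive definite modulo $q$. So for every subspace $M'$, the lattice $\Lambda$ is the direct sum of its intersections with $M'$ and $M'^{\perp}$. We always give $M'$ the lattice $\Lambda\cap M'$. A superscript $\circ$ denotes reduction modulo $q$, of a subspace or of an operator that preserves lattices.

Let $R$ be the matrix of $g_j$ on $(\FF^m)^{\otimes N}$, which is symmetric. Omitting the other Clifford generators, right multiplication by $g_j$ on $M$ is
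\begin{align*}
v&\mapsto Rv,& vc_j&\mapsto(Rv)c_{j+1}+\xi v(c_j-c_{j+1}),\\
vc_{j+1}&\mapsto(Rv)c_j,& vc_jc_{j+1}&\mapsto-(Rv)c_jc_{j+1}+\xi v(1+c_jc_{j+1}).
\end{align*}
Its transpose is right multiplication by $g_j+\xi c_jc_{j+1}$, and right multiplication by $c_j$ is symmetric. We make $M$ a \emph{left} $\HH_N$-module by transposing all matrices. This does not change the image of any $\HH_I$, so the left action commutes with $U_m$. Transposition permutes the projections $z_\lambda$ and fixes their reductions, by (Q3). Hence it fixes each $z_\lambda$. For the left action, the adjoints are
\begin{equation}\label{star}
c_j^*=c_j,\qquad g_j^*=g_j+\xi c_jc_{j+1}.
\end{equation}
This anti-involution appears in \cite{BK}. By \eqref{star}, $M$ is an orthogonal direct sum of simple graded submodules.

Let $\Cl$ be the $\AAA$-algebra generated by the $c_j$. Let $\mathcal O_\mu$ be generated by $\Cl$ and the elements $qg_j$ with $j,j+1$ in the same block of $\mu$. The algebra $\mathcal O_\mu$ preserves $\Lambda$, is closed under adjoints, and contains $x_\mu$. By \eqref{gc},
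\begin{equation}\label{order}
\mathcal O_\mu x_\mu=\Cl\,x_\mu,\qquad x_\mu\mathcal O_\mu=x_\mu\Cl .
\end{equation}
For a standard tableau $Q$ of size $N$, let $z_Q\in\HH_N$ be the product of the central idempotents of $\HH_1,\dots,\HH_N$ given by the shapes in $Q$. By (Q3), $z_Q^\circ$ is the projection onto the sum of the $l_u$ with $Q(u)=Q$.

\begin{lema}\label{rigid}
Let $X\in\HH_N$ preserve $\Lambda$. Let $Q$ and $Q'$ have the same shape, and suppose that $X^\circ$ maps the image of $z_Q^\circ$ into that of $z_{Q'}^\circ$. If $Q(u)=Q$, then $X^\circ l_u\subseteq l_{u'}$, where $u'\sim u$ and $Q(u')=Q'$.
\end{lema}

\begin{proof}
If $u$ is the highest weight vertex of its component, this holds because $X$ preserves $U_m$-weights. The general case follows by applying Kashiwara operators, using (Q1).
\end{proof}

Call a word $u$ \emph{$\mu$-adapted} if $\sh(u_I)$ has at most one row for each block $I$ of $\mu$.

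\begin{lema}\label{adapted}
The operators $x_\mu^\circ$ and $c_j^\circ$ preserve each $l_u$. If $u$ is not $\mu$-adapted, then $x_\mu^\circ l_u=0$. If $u$ is $\mu$-adapted and $0\ne y\in l_u$, then $x_\mu^\circ h^\circ y\ne0$ for some $h\in\Cl$.
\end{lema}

\begin{proof}
The assertion about $c_j$ is clear, and the rest can be checked block by block. So let $\mu=(N)$. Since $\V_1^{\otimes N}\cong x_N\HH_N$ is isotypic of highest weight $(N)$, we have $x_N=x_Nz_{(N)}$. There is only one standard tableau of shape $(N)$, so Lemma \ref{rigid} gives the first two assertions. For the last one we may take $u=1^N$, by (Q1). Right multiplication by $x_N$ fixes $v_u\otimes1$, and the right multiples of this vector by $\Cl$ span $l_u$. The assertion is the transpose of this fact.
\end{proof}

\section{The operators in rank two}\label{sec5}

In this section $n=2$, and we drop the index $i=1$. Let $N=a+b$, and let $S\subset M$ be a simple graded submodule of type $(a,b)$. Then $W=W_2(S)$ is irreducible of highest weight $(a,b)$. We write
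\[
l=a+b-k,\qquad W_k=x_{(k,l)}S\qquad(b\le k\le a).
\]
The character formula gives $\dim W_a=\dim W_b=2$, and $\dim W_k=4$ for $b<k<a$. For $T\in\B((a,b),2)$ put
\[
l_T=x_{\wt(T)}^\circ\,z_{\std(T)}^\circ\,S^\circ .
\]
By Lemma \ref{adapted}, (Q4) and (S1), the $l_T$ are nonzero graded $\C$-modules, and their direct sum is $W^\circ=\bigoplus_kW_k^\circ$.

\begin{prop}\label{ranktwo}
Each shifted Kashiwara operator $X$ preserves the lattice of $W$. If the corresponding tableau operator is undefined on $T$, then $Xl_T=0$. If it takes $T$ to $T'$, then $\C Xl_T=l_{T'}$, and no nonzero vector of $l_T$ is killed by all of $X\C$.
\end{prop}

We need three lemmas. For $b\le k<a$, let $\varepsilon,\bar\varepsilon\colon W_k\to W_{k+1}$ and $\varphi,\bar\varphi\colon W_{k+1}\to W_k$ be as in \eqref{four}. They preserve the lattices, and
\[
e=[l]\varepsilon,\qquad\bar e=[l]\bar\varepsilon,\qquad f=[k+1]\varphi,\qquad\bar f=[k+1]\bar\varphi .
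\]
Up to units of $\AAA$, the operators $\tilde E,\tilde F,\tilde E',\tilde F'$ are therefore $q^{-b}\varepsilon^\natural$, $q^{-b}\varphi^\natural$, $\bar\varepsilon^{\,\natural}$ and $\bar\varphi^{\,\natural}$. Put
\[
\E=\C\varepsilon\C+\C\bar\varepsilon\C,\qquad\F=\C\varphi\C+\C\bar\varphi\C .
\]

\begin{lema}\label{adjoint}
Let $x=x_{(k,l)}$ and $x'=x_{(k+1,l-1)}$. Then $\E=x'\Cl\,|_{W_k}$ and $\F=x\,\Cl\,|_{W_{k+1}}$. Taking adjoints exchanges $\E$ and $\F$.
\end{lema}

\begin{proof}
Let $x''=x_{(k,1,l-1)}$. For $h\in\Cl$ we have $x'hx=x'(x''hx'')x$. By Lemma \ref{kappa}, $x''hx''$ is $x''$ multiplied by a polynomial in three odd elements: the normalized $\kappa$ of the first $k$ positions, the generator $c_{k+1}$, and the normalized $\kappa$ of the last $l-1$ positions. The coefficients lie in $\AAA$. Indeed, in a single block the compression of a monomial is homogeneous and preserves $\Lambda$, so it is an $\AAA$-multiple of the idempotent or of the normalized $\kappa$ times the idempotent. The first of the three elements acts as $C_1$ on $W_k$, and the last acts as $C_2$ on $W_{k+1}$. This gives the description of $\E$, and that of $\F$ is obtained in the same way.

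By Kaplansky's formula, the orthogonal projection onto the image of $x$ is
\[
p=xx^*\bigl(1-(x-x^*)^2\bigr)^{-1}.
\]
The operator being inverted is positive definite modulo $q$, so its inverse is a polynomial in it over $\AAA$. By \eqref{order}, $p\in x\,\Cl$ and $x'^*x'\in\Cl\,x'$. The adjoint of $x'h|_{W_k}$ is $ph^*x'^*x'|_{W_{k+1}}$, which therefore lies in $\F$. The reverse inclusion is symmetric.
\end{proof}

Let $P$ be the parity operator of $S$. For $k,l\ge1$, define the \emph{chirality} $\chi=\sqrt{-1}\,\Sigma P$ on $W_k$. It is a self-adjoint involution that commutes with $\C$. Let $W_k^\pm$ be its eigenspaces. The Clifford algebra on $C_1,C_2$ has two simple graded modules. Both have dimension two, and they are distinguished by $\chi$.

\begin{lema}\label{trace}
Let $b<k<a$. The traces of $\Sigma fe$ and of $\Sigma ef$, compressed to $W_k^+$ or to $W_k^-$, are all equal, and have valuation $1-a+b$. In particular, $\dim W_k^+=\dim W_k^-=2$.
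\end{lema}

\begin{proof}
Every weight space of $W$ has an odd automorphism $C_j$. So the even and odd parts of $W$ are isomorphic $U_q(\mathfrak{gl}_2)$-modules. Each has one component of highest weight $(a,b)$ and, if $a-b\ge2$, one of highest weight $(a-1,b+1)$. Hence, for $b\le k<a$, the supertrace of $fe$ on $W_k$ is zero and its trace is
\begin{equation}\label{tk}
t_k=2\bigl([a-k][k+1-b]+[a-k-1][k-b]\bigr).
\end{equation}

Let $r_k$ be the trace of $\kappa_1\kappa_2fe$ on $W_k$. We have $r_a=r_b=0$, since $fe$ is scalar on $W_a$ and $W_b$. Since $ef-fe$ is scalar on $W_k$, the trace of $\kappa_1\kappa_2ef$ is also $r_k$. Eliminating $\bar\varepsilon$ and $\bar\varphi$ from \eqref{four} gives $\gamma_e'e=e\gamma_e$ and $f\gamma_f'=\gamma_ff$, where
\begin{align*}
\gamma_e&=q^{k+1}\kappa_1+q^{l-1}\kappa_2,&\gamma_f&=q^{-k-1}\kappa_1+q^{1-l}\kappa_2&&\text{on }W_k,\\
\gamma_e'&=q^{k}\kappa_1+q^{l}\kappa_2,&\gamma_f'&=q^{-k}\kappa_1+q^{-l}\kappa_2&&\text{on }W_{k+1}.
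\end{align*}
So $\tr_{W_k}(\gamma_e\gamma_ffe)=\tr_{W_{k+1}}(\gamma_f'\gamma_e'ef)$. With $h=k-l$,
\[
\gamma_e\gamma_f=\{k\}+\{l\}+\xi[h+2]\kappa_1\kappa_2,\qquad
\gamma_f'\gamma_e'=\{k+1\}+\{l-1\}-\xi[h]\kappa_1\kappa_2 .
\]
The scalar terms differ by $\xi^2[a+b][h+1]/[2]$. We obtain
\begin{equation}\label{rec}
[h+2]\,r_k+[h]\,r_{k+1}=\frac{\xi[a+b][h+1]}{[2]}\,t_k .
\end{equation}
This determines $r_k$ from $r_b$ when $k\le l$, and from $r_a$ when $k\ge l$. The solution is
\begin{equation}\label{rk}
r_k=\frac{2\xi[a+b]}{[2]}\,[a-k][k-b].
\end{equation}
To check it, put $d=a-b$ and $\langle j\rangle=q^j+q^{-j}$. Then $\xi^2[a-k][k-b]=\langle d\rangle-\langle h\rangle$ and $\xi^2t_k=2([2]\langle d\rangle-2\langle h+1\rangle)$. Now \eqref{rec} follows from the identities $[h+2]+[h]=[2][h+1]$ and $[h+2]\langle h\rangle+[h]\langle h+2\rangle=2[h+1]\langle h+1\rangle$.

For $b<k<a$, formula \eqref{rk} shows that $\tr(\Sigma fe)=r_k/\sqrt{\{k\}\{l\}}$ has valuation $1-d$. Moreover $\tr(\chi\Sigma fe)$ is a multiple of the supertrace of $fe$, so it vanishes. Thus the two chiralities contribute equally. The same holds for $ef$, because $\Sigma$ has trace zero on $W_k^\pm$.
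\end{proof}

Suppose now that $k\ge1$ and $l\ge2$, so that $\chi$ is defined on $W_k$ and $W_{k+1}$. This is automatic if $b\ge1$. Every nonzero $W_k^\pm$ or $W_{k+1}^\pm$ is a simple graded Clifford module. Split each map $y$ between $W_k$ and $W_{k+1}$ as $y_{\mathrm p}+y_{\mathrm r}$, where the first part preserves chirality and the second reverses it. Then $y^\natural=2y_{\mathrm p}$ for even $y$, and $y^\natural=2y_{\mathrm r}$ for odd $y$. In particular, $\E$ and $\F$ are closed under taking these parts.

Put $\delta=\min(k,l-1)$. Normalizing \eqref{four} gives
\begin{gather}
C_1\varepsilon\equiv\bar\varepsilon\equiv\varepsilon C_2\pmod{q\E},\label{conge}\\
\varphi C_j\equiv C_j\varphi,\qquad\bar\varphi C_j\equiv-C_j\bar\varphi\pmod{q^{2\delta}\F}\qquad(j=1,2).\label{congf}
\end{gather}
For \eqref{congf}, the third identity of \eqref{four} reads $\varphi C_1=\alpha C_1\varphi+\beta\bar\varphi$, where $\alpha^2+\beta^2=1$, $\alpha\equiv1$ and $\beta$ has valuation $2k$. Multiplying by $C_1$ on the right gives $\bar\varphi C_1=-\alpha C_1\bar\varphi+\beta\varphi$. The fourth identity gives the same statements for $C_2$, with valuation $2(l-1)$. It follows from \eqref{congf} that
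\begin{equation}\label{small}
\varphi_{\mathrm r},\ \bar\varphi_{\mathrm p}\in q^{2\delta}\F .
\end{equation}

\begin{lema}\label{blocks}
Let $\sigma,\sigma'\in\{+,-\}$, with $W_k^\sigma$ and $W_{k+1}^{\sigma'}$ nonzero. There is $v=v(\sigma,\sigma')\in\mathbb N\cup\{\infty\}$ such that the blocks of $\E$ and $\F$ between these two spaces consist of $q^v$ times all maps of lattices. If $\sigma=\sigma'$, the blocks of $\varepsilon^\natural$ and $\varphi^\natural$ are $q^v$ times isomorphisms of lattices. If $\sigma\ne\sigma'$, the same holds for $\bar\varepsilon^{\,\natural}$ and $\bar\varphi^{\,\natural}$.
\end{lema}

\begin{proof}
The algebra $\C$ acts on each of the two lattices as its full endomorphism algebra. So a sub-bimodule of the maps between them consists of $q^v$ times all maps, for some $v$. By Lemma \ref{adjoint}, $v$ is the same for $\E$ and $\F$.

Each of the four named operators commutes with $\Sigma$. By \eqref{conge}, \eqref{congf} and \eqref{small}, it generates the corresponding block as a left $\C$-module, modulo $q$ times that block. By Nakayama's lemma it generates the block. Such a generator is $q^v$ times an isomorphism.
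\end{proof}

\begin{proof}[Proof of Proposition \ref{ranktwo}]
\emph{Step 1. If $k\ge1$ and $l\ge2$, then $v(\sigma,\sigma)=b$ whenever it is defined.}

Let $v=v(\sigma,\sigma)$. The compression of $\varphi\varepsilon$ to $W_k^\sigma$ is $\varphi_{\mathrm p}\varepsilon_{\mathrm p}+\varphi_{\mathrm r}\varepsilon_{\mathrm r}$. If $v$ is finite, the first term is $q^{2v}A$, where $A$ is an even automorphism of the lattice. Write $A=\alpha+\beta\Sigma$. By \eqref{conge} and \eqref{congf}, $AC_2\equiv C_1A$ modulo $q$. So $\alpha\equiv\beta$, and both are units. Hence $\tr(\Sigma\varphi_{\mathrm p}\varepsilon_{\mathrm p})$ has valuation $2v$, which is also true if $v=\infty$. The second term is divisible by $q^{2\delta}$, by \eqref{small}, and it vanishes if $W_{k+1}^{-\sigma}=0$.

Suppose $k>b$. The factor $[k+1][l]$ has valuation $1-a-b$. By Lemma \ref{trace}, the trace of $\Sigma\varphi\varepsilon$ on $W_k^\sigma$ therefore has valuation $2b$. If $k+1<a$, then $\delta>b$. If $k+1=a$, then $W_{k+1}^{-\sigma}=0$. In both cases $v=b$.

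If $k=b$ and $k+1<a$, then $W_k^{-\sigma}=0$, and the same argument applies to $\varepsilon\varphi$ on $W_{k+1}^\sigma$. Finally, let $k=b$ and $k+1=a$. Then $\varphi\varepsilon$ is a nonzero scalar, which is not of the form $q^{2v}A$. So $W_a$ and $W_b$ have opposite chiralities, and $v(\sigma,\sigma)$ is not defined.

\smallskip
\emph{Step 2. The case $b\ge1$.}

Each $l_T$ has dimension two, so it is one of the spaces $(W_k^\pm)^\circ$. Replacing $\chi$ by $-\chi$ if necessary, assume $W_a=W_a^+$. Apply Lemmas \ref{adapted} and \ref{adjoint}, with the standardizations listed in (S3). They show that $\E^\circ$ kills $l_{T_k^+}$, and maps $l_{T_k^-}$ nontrivially into $l_{T_{k+1}^+}$.

By Step 1, the blocks that preserve chirality vanish modulo $q$. Hence $l_{T_k^-}$ and $l_{T_{k+1}^+}$ have opposite chiralities. Descending induction on $k$ gives $l_{T_k^\pm}=(W_k^\pm)^\circ$. Consequently $v(-,+)=0$, and $v(+,-)>0$ when it is defined.

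By Lemma \ref{blocks}, all four operators preserve the lattice. Modulo $q$, the operators $\tilde E$ and $\tilde F$ are isomorphisms between $l_{T_k^\pm}$ and $l_{T_{k+1}^\pm}$. The operators $\tilde E'$ and $\tilde F'$ are isomorphisms between $l_{T_k^-}$ and $l_{T_{k+1}^+}$. All other components vanish. This is the graph in (S3).

\smallskip
\emph{Step 3. The case $b=0$.}

Here the spaces $l_T$ are the $W_k^\circ$. Let first $k\ge1$ and $l\ge2$. By Step 1, $\varepsilon_{\mathrm p}^\circ$ and $\varphi^\circ=\varphi_{\mathrm p}^\circ$ are invertible. The operator $\varphi\varepsilon$ has the eigenvalue $[a-k-1][k]/([k+1][l])$, of valuation $2$. So $\varepsilon^\circ$ is singular. Since its diagonal blocks are invertible, both of its off-diagonal blocks are nonzero. Thus all four numbers $v(\sigma,\sigma')$ are zero, and the four operators are isomorphisms modulo $q$.

Now let $k=0$ or $l=1$. Then $y^\natural=y$ for each of the four maps. The generator $c_{k+1}$ acts as $C_1$ on $W_{k+1}$ if $k=0$, and as $C_2$ on $W_k$ if $l=1$. So $\E=\C\varepsilon\C=\C\bar\varepsilon\C$ and $\F=\C\varphi\C=\C\bar\varphi\C$. A word of one-row shape is adapted to every composition, by (Q4). By Lemmas \ref{adapted} and \ref{adjoint}, the maps in $\E^\circ$ have no common kernel, and neither do those in $\F^\circ$. Taking adjoints, their images span $W_{k+1}^\circ$ and $W_k^\circ$, respectively. This proves the proposition.
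\end{proof}

\section{Howe duality and the proof of the main theorem}\label{sec6}

The space $W_n(M)=\bigoplus_\mu x_\mu M$ carries commuting actions of $U_n$ and $U_m$. Put $L=\bigoplus_\mu x_\mu\Lambda$. By Lemma \ref{adapted}, $L/qL$ is the direct sum of the nonzero spaces
\[
l_{\mu,u}=x_\mu^\circ\,l_u\qquad(u\text{ is $\mu$-adapted}).
\]
By (S1) and (Q4), the pair $(\mu,Q(u))$ corresponds to a tableau $T\in\B(\nu,n)$, where $\nu=\sh(u)$. The word $u$ also determines a vertex of $B(\nu)$. This gives a bijection
\begin{equation}\label{rsk}
\bigsqcup_{|\mu|=N}B(\mu_1)\otimes\dots\otimes B(\mu_n)\;=\;\{(\mu,u)\}\;\longrightarrow\;\bigsqcup_{|\nu|=N}\B(\nu,n)\times B(\nu),
\end{equation}
where $\nu$ has at most $\min(m,n)$ parts.

\begin{teo}\label{howe}
The lattice $L$, with the spaces $l_{\mu,u}$, is both a shifted crystal basis for $U_n$ and a crystal basis in the sense of \cite{G1} for $U_m$. Under \eqref{rsk}, the shifted Kashiwara operators act on the first factor by $E_i,F_i,E_i',F_i'$, and the Kashiwara operators of $U_m$ act on the second factor. If a shifted Kashiwara operator $X$ is defined on a vertex $t$, then no nonzero vector of $l_t$ is killed by all of $X\C$.
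\end{teo}

\begin{proof}
The idempotent $x_\mu$ commutes with $U_m$, and its reduction preserves each $l_u$. This gives the assertions about $U_m$. The $C_j$ act by elements of $\Cl$, so they preserve $L$ and each $l_{\mu,u}$.

Let $X$ be a shifted Kashiwara operator of index $i$. Let $I=\{p+1,\dots,p'\}$ be the union of the blocks $i$ and $i+1$ of $\mu$, and write $u=ywz$ with $w=u_I$. The operator $X$ is given by an element of $\HH_I$, which we may multiply on the right by the idempotents of these two blocks. Up to signs, this element acts only on the tensor factors in $I$.

Decompose $\V_m^{\otimes|I|}$ orthogonally into simple graded $\HH_I$-modules. The lattice decomposes accordingly, and Proposition \ref{ranktwo} applies to each summand. So $X$ preserves $L$. Let $T_0$ be the rectification of the subtableau of $T$ on the letters $i',i,(i+1)',i+1$. By (Q4), $\std(T_0)=Q(w)$. If the tableau operator is undefined on $T_0$, then $Xl_{\mu,u}=0$. Otherwise, let it take $T_0$ to $T_0'$. By Lemma \ref{rigid}, $X$ maps $l_{\mu,u}$ into $l_{\mu',u'}$, where $\mu'=\mu\pm\alpha_i$ and
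\[
u'=yw'z,\qquad w'\sim w,\qquad Q(w')=\std(T_0').
\]
The spanning and injectivity statements of Proposition \ref{ranktwo} hold for the direct sum over all $w$ with $Q(w)=\std(T_0)$. Since $w\mapsto w'$ is a bijection, they hold for each $w$.

It remains to identify $(\mu',u')$. By (Q2), $u'\sim u$, so the vertex of $B(\nu)$ is unchanged. Also by (Q2), $Q(u)$ and $Q(u')$ agree outside $I$. By (Q4), deleting the first letter of a word performs one \textit{jeu de taquin} slide on its tableau. Delete the letters of $y$ one at a time. This rectifies $Q(u)|_I$ and $Q(u')|_I$ by the same sequence of slides, and (Q2) shows that their shapes agree at every step. So these two skew tableaux are obtained by the same reverse slides from tableaux of the same straight shape. They are therefore dual equivalent. The rectification of $Q(u')|_I$ is $\std(T_0')$. By (S2), $(\mu',Q(u'))$ corresponds to the image of $T$ under the tableau operator. Condition (4) of Definition \ref{basis} follows from the same property of $\B(\nu,n)$.
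\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=|\nu|$ and $m\ge\max(n,2)$. Let $M^\nu$ be the space of $U_m$-weight $\nu$ in $z_\nu M$. It is an $\HH_N$-submodule, and $W=W_n(M^\nu)$ is isotypic of highest weight $\nu$. By (Q3) and Theorem \ref{howe}, $W$ has a shifted crystal basis $(L,(l_T))$ indexed by $\B(\nu,n)$. By (S4) and Nakayama's lemma, it has the following two properties.
\begin{enumerate}
\item[(a)] $L$ is generated from $L_\nu$ by $\C$ and the lowering operators. Each $l_T$ is generated in the same way from $l_{Y_\nu}=L_\nu/qL_\nu$, along any path from $Y_\nu$ to $T$.
\item[(b)] Every nonzero weight vector of $L/qL$ is sent to a nonzero vector of $L_\nu/qL_\nu$ by some product of raising operators and elements of $\C$.
\end{enumerate}
For (b), choose a nonzero component of the vector, say in $l_T$, and a raising operator defined on $T$. Apply the last assertion of Theorem \ref{howe} and repeat. No cancellation occurs, because the operator is injective on vertices.

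\emph{Existence.} Write $W_\nu=Y\oplus Y^\perp$, where $Y$ is a simple graded Clifford module. Then $W=U_nY\oplus U_nY^\perp$, and $U_nY$ is $V(\nu)$ up to parity. The projection $\pi$ onto $U_nY$ preserves $L_\nu$ and commutes with all our operators. By (a), it preserves $L$ and each $l_T$. Each $\pi l_T$ is nonzero, since $l_{Y_\nu}$ is generated from $l_T$ by $\C$ and the raising operators. Thus $(\pi L,(\pi l_T))$ is a shifted crystal basis of $V(\nu)$ with graph $\B(\nu,n)$. It still satisfies (a) and (b). We now denote it by $(L,(l_T))$.

\emph{Uniqueness.} Let $L'$ be the lattice of another shifted crystal basis of $V(\nu)$. The graded Clifford module $L_\nu/qL_\nu$ is simple. After multiplying by a power of $q$, we may therefore assume that $L'_\nu=L_\nu$. Then $L\subseteq L'$ by (a). Suppose that a weight vector $y$ lies in $L'$ but not in $L$. Then $q^jy\in L\setminus qL$ for some $j>0$. By (b), some product of our operators sends $q^jy$ into $L_\nu\setminus qL_\nu$. But the result lies in $q^jL'_\nu$, a contradiction. Hence $L'=L$.

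Being simple, $L_\nu/qL_\nu$ is one of the summands of the second basis. By (a) and condition (3) of Definition \ref{basis}, so is every $l_T$. The two decompositions therefore coincide.
\end{proof}

\section{Tensor products and the cactus group}\label{sec7}

The character of a shifted tableau crystal is $\sum_T2^{s(T)}x^{\wt(T)}$, where $s(T)$ is the number of nonzero parts of $\wt(T)$. The character of $\B(\nu,n)$ is the Schur function $Q_\nu$ \cite{GLP}. We first show that these crystals have no tensor product of the usual kind.

\begin{prop}\label{nogo}
Let $n\ge3$. Consider the category of finite disjoint unions of crystals $\B(\nu,n)$, with isomorphisms as morphisms. It has no associative bifunctor $\otimes$ with both of the following properties:
\begin{enumerate}
\item characters are multiplicative;
\item there are natural maps $B\otimes B'\to B\times B'$ that add weights, are compatible with associativity, and are bijective over the pairs whose weights have disjoint supports.
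\end{enumerate}
\end{prop}

\begin{proof}
Let $B=\B((1),n)$. Since $Q_1^2=2Q_2$, the crystal $B\otimes B$ consists of two copies of $\B((2),n)$. Let $s$ be the automorphism that exchanges them. For $i\ne j$, each copy has one vertex of the weight of $(i,j)$. So $s$ exchanges the vertices over $(i,j)$ and $(j,i)$. Hence $s\otimes1$ and $1\otimes s$ generate a group of automorphisms of $B^{\otimes3}$ that is transitive on the six vertices of weight $(1,1,1,0,\dots,0)$. But $Q_1^3=4Q_3+2Q_{21}$, so these vertices lie in components of two different isomorphism types. This is a contradiction.
\end{proof}

Theorem \ref{howe} places the tensor product on the dual side. Let $\eta_{r,s}$ be the partial Sch\"utzenberger involutions of $\B(\nu,n)$, with $\eta_{r,r}$ the identity. By \cite[Sections 4 and 5]{Ro}, they satisfy the relations of the cactus group $J_n$. The map $\eta_{r,s}$ reverses the parts $r,\dots,s$ of the weight. It preserves each component of the graph formed by the operators of index $i$ with $r\le i<s$. On such a component it exchanges $E_i,E_i'$ with $F_{r+s-1-i},F'_{r+s-1-i}$, and this property determines it.

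Recall from \cite{HK} that a \emph{coboundary structure} on a monoidal category is a natural family of isomorphisms $\sigma_{A,A'}\colon A\otimes A'\to A'\otimes A$ such that
\[
\sigma_{A',A}\,\sigma_{A,A'}=1,\qquad
\sigma_{A'\otimes A,A''}(\sigma_{A,A'}\otimes1)=\sigma_{A,A''\otimes A'}(1\otimes\sigma_{A',A''}).
\]
It gives an \emph{external} action of $J_n$ on $n$-fold tensor products, whose generators reverse intervals of factors.

\begin{teo}\label{cob}
The monoidal category of finite disjoint unions of the queer crystals $B(\lambda)$ has a coboundary structure. Under \eqref{rsk}, the external action of $J_n$ on tensor products of one-row crystals is Rodrigues' action on the factor $\B(\nu,n)$.
\end{teo}

\begin{proof}
Let $\mathsf M_n$ be the union of the sets \eqref{rsk} over all $N$, so that $\mathsf M_{j+j'}=\mathsf M_j\otimes\mathsf M_{j'}$. Acting on the first factor of \eqref{rsk}, each $\eta_{r,s}$ is an automorphism of the queer crystal $\mathsf M_n$. By the proof of Theorem \ref{howe}, an operator of index $i$ acts only on the tensor factors $i$ and $i+1$. So $\eta_{r,s}$ acts only on the factors $r,\dots,s$, and there it is the map $\eta_{1,s-r+1}$ of $\mathsf M_{s-r+1}$. Define
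\[
\sigma=\eta_{1,j+j'}\,\eta_{1,j}\,\eta_{j+1,j+j'}\colon\ \mathsf M_j\otimes\mathsf M_{j'}\longrightarrow\mathsf M_{j'}\otimes\mathsf M_j .
\]
This map exchanges the two groups of parts of $\mu$. It intertwines the shifted operators acting on $\mathsf M_j$ in its source with those acting on $\mathsf M_j$ in its target, and likewise for $\mathsf M_{j'}$.

The queer components of $\mathsf M_j$ are the sets $\{T\}\times B(\lambda)$. By (S4), $\sigma$ takes the product of the components labelled $(Y_\lambda,Y_{\lambda'})$ to the product of those labelled $(Y_{\lambda'},Y_\lambda)$. This defines an isomorphism $B(\lambda)\otimes B(\lambda')\to B(\lambda')\otimes B(\lambda)$. Applying lowering operators, we see that $\sigma$ is given by this same isomorphism on the product of any two components of these types.

Let $\sigma_{B(\lambda),B(\lambda')}$ be the isomorphism obtained with $j=|\lambda|$ and $j'=|\lambda'|$, and extend it to disjoint unions. The family is natural, since $B(\lambda)$ has no nontrivial automorphisms. On $\BB^{\otimes j}\otimes\BB^{\otimes j'}$, which is the part of $\mathsf M_{j+j'}$ with $\mu=(1,\dots,1)$, it agrees with $\sigma$. It suffices to check the two axioms on tensor powers of $\BB$. There they follow from the cactus relations, as in \cite{HK}. The first is immediate. Both sides of the second equal the involution of the whole interval composed with the involutions of the three blocks.

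In the same way, the reversal of the factors $r,\dots,s$ of $B(\mu_1)\otimes\dots\otimes B(\mu_n)\subset\BB^{\otimes N}$ acts on $Q(u)$ by the involutions of the blocks $r,\dots,s$, followed by the involution of their union. The involution of a block that rectifies to a single row is trivial. The Sch\"utzenberger involution commutes with standardization \cite{Ro}, so the result is $\eta_{r,s}$.
\end{proof}

\begin{obs}
We have not constructed a global basis of $V(\nu)$ lifting its shifted crystal basis. Our results also concern only polynomial modules. Both extensions remain open.
\end{obs}

\begin{thebibliography}{99}

\bibitem{AO} S. Assaf and E. K. Oguz, \emph{Toward a local characterization of crystals for the quantum queer superalgebra}, Ann. Comb. 24 (2020), 3--46.

\bibitem{BDK} G. C. Brown, N. J. Davidson and J. R. Kujawa, \emph{Quantum webs of type Q}, arXiv:2001.00663.

\bibitem{BK} J. Brundan and A. Kleshchev, \emph{Hecke--Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$}, Represent. Theory 5 (2001), 317--403.

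\bibitem{CW} Z. Chang and Y. Wang, \emph{Howe duality for quantum queer superalgebras}, J. Algebra 547 (2020), 358--378.

\bibitem{DW} J. Du and J. Wan, \emph{The queer $q$-Schur superalgebra}, J. Aust. Math. Soc. 105 (2018), 316--346.

\bibitem{GL} M. Gillespie and J. Levinson, \emph{Axioms for shifted tableau crystals}, Electron. J. Combin. 26 (2019).

\bibitem{GLP} M. Gillespie, J. Levinson and K. Purbhoo, \emph{A crystal-like structure on shifted tableaux}, Algebr. Comb. 3 (2020), 693--725.

\bibitem{GLP2} M. Gillespie, J. Levinson and K. Purbhoo, \emph{Schubert curves in the orthogonal Grassmannian}, arXiv:1903.01673.

\bibitem{G1} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara and M. Kim, \emph{Crystal bases for the quantum queer superalgebra}, J. Eur. Math. Soc. 17 (2015), 1593--1627.

\bibitem{G2} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara and M. Kim, \emph{Crystal bases for the quantum queer superalgebra and semistandard decomposition tableaux}, Trans. Amer. Math. Soc. 366 (2014), 457--489.

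\bibitem{GJKK} D. Grantcharov, J. H. Jung, S.-J. Kang and M. Kim, \emph{Highest weight modules over quantum queer superalgebra $U_q(\mathfrak q(n))$}, Comm. Math. Phys. 296 (2010), 827--860.

\bibitem{Ha1} M. D. Haiman, \emph{On mixed insertion, symmetry, and shifted Young tableaux}, J. Combin. Theory Ser. A 50 (1989), 196--225.

\bibitem{Ha2} M. D. Haiman, \emph{Dual equivalence with applications, including a conjecture of Proctor}, Discrete Math. 99 (1992), 79--113.

\bibitem{Hal} I. Halacheva, \emph{Skew Howe duality for crystals and the cactus group}, arXiv:2001.02262.

\bibitem{HK} A. Henriques and J. Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. 132 (2006), 191--216.

\bibitem{Hi} T. Hiroshima, \emph{$\mathfrak q$-crystal structure on primed tableaux and on signed unimodal factorizations of reduced words of type $B$}, Publ. Res. Inst. Math. Sci. 55 (2019), 369--399.

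\bibitem{Ka} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991), 465--516.

\bibitem{vL} M. A. A. van Leeuwen, \emph{Double crystals of binary and integral matrices}, Electron. J. Combin. 13 (2006).

\bibitem{MT} E. Marberg and K. H. Tong, \emph{Highest weight crystals for Schur $Q$-functions}, Comb. Theory 3 (2023).

\bibitem{Ol} G. I. Olshanski, \emph{Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra}, Lett. Math. Phys. 24 (1992), 93--102.

\bibitem{Ro} I. Rodrigues, \emph{An action of the cactus group on shifted tableau crystals}, arXiv:2007.07078.

\bibitem{Se} A. N. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$}, Math. USSR Sb. 51 (1985), 419--427.

\end{thebibliography}

\end{document}
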